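# Complete Polynomial Invariant Generation in Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the synthesis of inductive invariants made of polynomial inequalities for non-deterministic recursive programs. Chatterjee, Fu, Goharshady and Goharshady gave a method that is semi-complete under a compactness assumption. We give a complete algorithm that needs no such assumption, and we prove that its running time is optimal. For $k$ program variables, $N$ template coefficients, and a bound $\Delta$ on degrees and on the number of atoms per assertion, the worst-case cost of strong invariant synthesis is $\Delta^{\Theta(kN)}$, up to a polynomial in the input length. The lower bound is unconditional.

We also classify weak invariant synthesis. It is $\exists\forall\mathbb R$-complete for every fixed template size and degree, even for one loop over bounded variables. With a bounded number of variables it is $\exists\mathbb R$-complete, and it has an exact polynomial-time reduction to quadratic programming.

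## 1 Introduction

**Invariants.** An inductive invariant attaches an assertion to each program location so that the assertions hold initially and survive every step. In template-based synthesis, each assertion is a conjunction of $n$ polynomial inequalities of degree at most $d$ with unknown coefficients. *Strong* synthesis asks for a description of all solutions, or for a solution in each connected component of the solution set. *Weak* synthesis asks for one solution that is good for a given objective.

**Semi-completeness.** Chatterjee et al. [6] use Putinar's Positivstellensatz to reduce both problems to quadratic systems. Their main theorem gives a sound and semi-complete algorithm for strong synthesis, with a running time described as subexponential. An invariant is guaranteed to be found if the pre-conditions are compact, its inequalities are strict and preserved with some slack, and a degree parameter $\Upsilon$ exceeds a threshold that depends on the invariant. We ask what it costs to remove all three restrictions.

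**Our Contribution.** Let the program have $L$ labels and at most $k$ variables per function, and put $N=Ln\binom{k+d}{d}$.

- *Completeness.* We solve strong synthesis in time $\Delta^{O(kN)}$, with recursion, unbounded variables, and strict or non-strict inequalities (Theorem 8). There is no parameter $\Upsilon$.
- *Optimality.* For all $k\ge3$, $n$ and $d$, there are arbitrarily long programs whose invariants form $\Delta^{\Omega(kN)}$ connected components (Theorem 13). They satisfy the hypotheses of [6], so the bound claimed there cannot be read as $2^{o(L)}$.
- *Quadratic Programming.* We reduce weak synthesis exactly to quadratic programming (QCLP), in polynomial time for fixed $k$ (Theorem 9). For unbounded $k$, no such reduction exists unless $\exists\mathbb R=\exists\forall\mathbb R$ (Theorem 16).
- *Treewidth.* The authors of [6] ask whether the low treewidth of control flow graphs can be exploited. For fixed $k,n,d$ and programs without calls, we obtain a semi-complete algorithm that is linear in $L$ (Theorem 10). Under the Exponential Time Hypothesis (ETH), no complete algorithm runs in time $2^{o(L)}$ (Theorem 17).

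**Techniques.** The upper bounds rest on known algorithms of real algebraic geometry. We eliminate quantifiers from each transition separately and then sample hypersurfaces in $O(N)$ variables. Most of the new work is in the lower bounds. One construction lets every template coefficient carry $\Omega(k\log\Delta)$ bits that no continuous deformation can change. Another uses unique factorization to confine an arbitrary template to a single free linear inequality.

### 1.1 Related works

| Approach | Guarantee | Cost of strong synthesis |
|---|---|---|
| Colón et al. [7] | complete, linear case only | exponential |
| Kapur [14] | complete | doubly exponential |
| Chatterjee et al. [6] | semi-complete, compact domains | $2^{\mathrm{poly}(\text{size})}$ for each $\Upsilon$ |
| Wu et al. [19] | convergent under-approximations | a hierarchy of semidefinite programs |
| This work | complete | $\Delta^{\Theta(kN)}$ |

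**Constraint Solving.** Later uses of Positivstellensätze [11, 19] remain semi-complete, and [19] cites the doubly exponential bound as the only general one for strong synthesis. Singly exponential bounds are nevertheless implicit in quantifier elimination with few alternations [3, 16]. Applied to all constraints at once, it decides the weak problem in time $(L\Delta)^{O(kN)}$. Our algorithm removes $L$ from the base, which is needed to meet the lower bound.

**Hardness.** Inferring short propositional invariants is $\Sigma_2^p$-complete [9], and a fixpoint problem for linear templates with given directions is $\Pi_2^p$-complete [10]. If $n$ is not bounded, the existence of linear invariants is undecidable [15]. We know of no earlier matching bounds for polynomial templates.

**Borrowed Ideas.** Our counting argument is in the spirit of lower bounds on the number of polynomial threshold functions (see [2]). Discretizing a polynomial system of low treewidth is an idea used by Bienstock and Muñoz [4]. Repeated squaring and lifting to a paraboloid are standard.

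## 2 Illustrative Example

Consider the following program, with the pre-condition $y\in[0,\frac14]\cup[1,\frac54]\cup[2,\frac94]$ at every label. Steps that violate the pre-condition are ignored.

```
y := 2;
while 0 ≤ 1 do
   if ⋆ then y := y + 1/4 else y := y − 1/4 fi
od
```

Put the assertion $y>\theta$ at all labels of the loop. The program can move between the two ends of each interval, so the assertion must not separate them. It is therefore inductive exactly when
$$\theta\in(-\infty,0)\cup[\tfrac14,1)\cup[\tfrac54,2).$$

This shows two things. First, $y>\frac14$ is inductive but has no slack: the weaker premise $y\ge\frac14$ does not imply $y-\frac14>\frac14$. The method of [6] cannot find it. Second, the solution set is disconnected, and $T$ independent copies of the loop give at least $3^T$ components. In Section 5.1 we make every coefficient of a general template behave like $\theta$, with $\Delta^{\Omega(k)}$ choices in place of three.

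## 3 Polynomial Programs and Invariants

### 3.1 Syntax and Semantics

We use the language of [6]. A program is a list of functions built from **skip**, polynomial assignments to one variable, conditionals, non-deterministic branching $\star$, while loops, calls and **return**. Variables are real, constants are rational, and guards are Boolean combinations of polynomial inequalities. Every statement and every function endpoint has a label.

Each label $\ell$ has a pre-condition $\mathsf{Pre}_\ell$, a conjunction of non-strict polynomial inequalities. Runs that violate it are ignored. The pre-conditions are *compact* if each contains an inequality that defines a compact set.

In a program with calls, each function has bookkeeping variables for its return value and for the initial values of its parameters. Their initialization is part of the entry pre-condition. Programs without calls have no bookkeeping variables.

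### 3.2 Invariants

**Templates.** Each label $\ell$ has an assertion $I_\ell=\bigwedge_{i=1}^n(g_{\ell,i}>0)$, where the $g_{\ell,i}$ have degree at most $d$ and unknown coefficients. Each function has a post-condition of the same form over its bookkeeping variables. Theorems 8 and 9 also allow any of these inequalities to be non-strict. We write $s$ for the vector of all unknowns, and represent *true* and *false* by $1>0$ and $-1>0$.

**Constraints.** Initiation requires $\mathsf{Pre}_\ell\Rightarrow I_\ell$ at each entry label. An edge $\ell\to\ell'$ with guard $\gamma$ and update $\alpha$ requires
$$\forall x\quad \mathsf{Pre}_\ell(x)\wedge I_\ell(x)\wedge\gamma(x)\wedge\mathsf{Pre}_{\ell'}(\alpha(x))\ \Rightarrow\ I_{\ell'}(\alpha(x)).\tag{1}$$
A return edge must also establish the post-condition. At a call, one more quantified variable stands for the returned value, and the premise includes the entry pre-condition and the post-condition of the callee.

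The *inductive invariants* are the solutions $s$ of these constraints. We write $\mathcal S$ for the set of them. Their assertions hold on all valid runs [6].

**Robustness.** An invariant is *robust* if the constraints still hold after all strict inequalities in their premises are made non-strict, with guards in negation normal form. The constraints generated in [6] have this form, so its method finds only robust invariants.

**Parameters.** Let $r=n\binom{k+d}{d}$ and $N=rL$. Let $\Delta\ge2$ bound $n$, $d$, the formal degree of every expression, and the number of atoms in each guard and pre-condition. Let $\tau$ bound the bit length of each such item and of the objective, if there is one.

There are at most $2N$ unknowns and at most $3L$ constraints. Each constraint has at most $3r$ unknowns, at most $k+1$ quantified variables, and $O(\Delta)$ atoms of degree $O(\Delta^2)$.

**The Synthesis Problems.** A *representative set* is a finite subset of $\mathcal S$ that meets every connected component of $\mathcal S$. Weak synthesis is given a linear or quadratic objective $\mathsf{obj}(s)$. As the supremum need not be attained, we use the threshold form: find $s\in\mathcal S$ with $\mathsf{obj}(s)\ge\omega$, or report that there is none.

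A special case is the *safety problem*: is there an inductive invariant that assigns *false* to given *target* labels? Here $\mathsf{obj}$ is minus the squared distance from the prescribed coefficients, and $\omega=0$.

The classes $\exists\mathbb R$ and $\exists\forall\mathbb R$ consist of the problems that reduce in polynomial time to deciding real sentences with the respective quantifier prefix.

## 4 Complete Invariant Generation

### 4.1 Mathematical Tools and Lemmas

In the next three theorems there are $M\ge2$ polynomials of degree at most $D\ge2$. In the first two their coefficients are integers, and running times omit a factor polynomial in the input length.

**Theorem 1** (Quantifier Elimination [3, Theorem 14.16]). *A formula with $p\ge1$ free variables and one block of $k$ quantified variables can be made quantifier-free in time $(MD)^{O(kp)}$. The result is a disjunction of $(MD)^{O(kp)}$ formulas, each involving $(MD)^{O(k)}$ polynomials of degree $D^{O(k)}$. Coefficient lengths grow by a factor $D^{O(kp)}$. For two blocks of sizes $k_1,k_2$, the same holds with $k=k_1k_2$.*

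**Theorem 2** (Sampling [3, Chapters 12 and 13]). *For polynomials in $\nu$ variables, one can compute in time $(MD)^{O(\nu)}$ a finite set of real algebraic points that meets every connected component of every realizable sign condition. The sign of any given polynomial of degree at most $D$ at these points can be computed within the same bound.*

**Theorem 3** ([16, Theorem 1.1] and [5]). *(a) A sentence with real coefficients and one block of $k$ variables can be decided by a real-number machine with $(MD)^{O(k)}$ operations and evaluations of its Boolean structure.*

*(b) Given such a machine, an input dimension and a time bound $T$, one can construct a system of quadratic equations, in time polynomial in the dimension and $T$, whose solution set projects onto the inputs accepted within $T$ steps.*

**Lemma 4.** *There is a constant $c$ with the following property. If a formula of length $\lambda\ge2$, with one free variable and at most two quantifier blocks, holds for all sufficiently small positive numbers, then it holds on $(0,2^{-2^{\lambda^c}}]$.*

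*Proof.* By Theorem 1, its truth value changes only at roots of nonzero integer polynomials whose coefficients have $2^{\lambda^{O(1)}}$ bits. By Cauchy's bound, no such root lies in the stated interval when $c$ is large enough. ∎

### 4.2 Strong Invariant Synthesis

Recursive and non-recursive programs are handled by the same four steps.

**Step 1) Setting up constraints.** Write down the constraints of Section 3.2. Let $\mathcal S_e$ be the solution set of constraint $e$, so that $\mathcal S=\bigcap_e\mathcal S_e$.

**Step 2) Local elimination.** Apply Theorem 1 to each constraint. For every resulting disjunct, use Theorem 2 to list the realizable sign conditions of its polynomials, and keep those that satisfy the disjunct. We call them the *pieces* of $e$. Their union is $\mathcal S_e$.

**Step 3) Forming hypersurfaces.** Consider every way of choosing one piece per constraint. For the piece chosen for $e$, let $U_e$ be the sum of the squares of the polynomials that it requires to vanish. Let $V_e$ be the product of its other polynomials. With one new variable $t_e$ per constraint, form
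$$Q(s,t)=\sum_e\Big(U_e(s)+\big(t_eV_e(s)-1\big)^2\Big).$$

**Step 4) Sampling.** For each choice, compute a point in every connected component of $\{Q=0\}$. Output its $s$-coordinates if they lie in all the chosen pieces.

**Lemma 5** (Soundness). *Every output is an inductive invariant.*

*Proof.* It lies in a piece of each $\mathcal S_e$. ∎

**Lemma 6** (Completeness). *Every connected component of $\mathcal S$ contains an output.*

*Proof.* Let $\sigma\in\mathcal S$, and choose for each $e$ a piece that contains $\sigma$. Put
$$W=\{s: U_e(s)=0\text{ and }V_e(s)\ne0\text{ for all }e\},$$
and let $C$ be the component of $W$ that contains $\sigma$.

Each polynomial of a chosen piece vanishes either everywhere on $W$ or nowhere on $W$. Its sign is therefore constant on $C$. Hence $C$ lies in all the chosen pieces, and so in the component of $\mathcal S$ that contains $\sigma$.

The map $s\mapsto(s,(1/V_e(s))_e)$ is a homeomorphism from $W$ onto $\{Q=0\}$. Step 4 therefore finds a point of $C$ and outputs it. ∎

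**Lemma 7** (Complexity). *Steps 1 and 2 take time $L\,\Delta^{O(kr)}\tau^{O(1)}$. Steps 3 and 4 take time $\Delta^{O(kN)}\tau^{O(1)}$.*

*Proof.* For one constraint, Theorem 1 gives $\Delta^{O(kr)}$ disjuncts. Each involves $\Delta^{O(k)}$ polynomials of degree $\Delta^{O(k)}$ in at most $3r$ variables. By Theorem 2, there are $\Delta^{O(kr)}$ pieces, and they are found within the stated time.

Step 3 thus has $\Delta^{O(krL)}=\Delta^{O(kN)}$ choices. Each $Q$ has degree $\Delta^{O(k)}$, at most $2N+3L\le5N$ variables, and coefficients of $\Delta^{O(kN)}\tau^{O(1)}$ bits. Theorem 2, applied to this one polynomial, gives the bound for Step 4. ∎

Lemmas 5–7 prove our main upper bound.

**Theorem 8** (Strong Invariant Synthesis). *For every program, pre-condition and template, a quantifier-free description of $\mathcal S$ can be computed in time $L\,\Delta^{O(kr)}\tau^{O(1)}$. A representative set can be computed in time $\Delta^{O(kN)}\tau^{O(1)}$.*

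Conditions on the coefficients of a single assertion, such as $\|g_{\ell,i}\|=1$, can be added as further constraints. This is useful for non-strict templates, whose solution set is otherwise a cone.

### 4.3 Weak Invariant Synthesis

**Theorem 9** (Weak Invariant Synthesis). *(a) Weak synthesis can be solved in time $\Delta^{O(kN)}\tau^{O(1)}$.*

*(b) In time $L\,\Delta^{O(k)}\tau^{O(1)}$ one can construct a system of quadratic equations whose solution set projects exactly onto $\mathcal S$. For fixed $k$, this is a sound and complete polynomial-time reduction to QCLP.*

*Proof.* For (a), add the constraint $\mathsf{obj}(s)\ge\omega$. It has two pieces, given by the signs $0$ and $+$ of $\mathsf{obj}-\omega$. Lemmas 5–7 are unaffected.

For (b), consider a machine that receives the unknowns of one constraint as real inputs. It expands the atoms as polynomials in the quantified variables and runs the procedure of Theorem 3(a). Since $r\le\Delta^{O(k)}$, this takes $\Delta^{O(k)}\tau^{O(1)}$ steps. Apply Theorem 3(b) to each constraint, with disjoint auxiliary variables, and conjoin the systems. ∎

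### 4.4 Exploiting Treewidth

An invariant has *margin* $\varepsilon$ if its coefficients lie in $[-1,1]$ and every vector within $\ell_\infty$-distance $\varepsilon$ of it belongs to $\mathcal S$.

With compact pre-conditions, every robust invariant has a positive margin after scaling. Indeed, the vectors that violate a robust constraint form the projection of a closed set along a compact set, so they form a closed set. The next algorithm is therefore semi-complete for all the invariants of call-free programs covered by [6].

**Theorem 10** (Linear-time Semi-completeness). *Let the program have no calls, and let $1/\varepsilon$ be a positive integer. In time $L\,(2/\varepsilon)^{O(r)}\Delta^{O(k)}\tau^{O(1)}$ one can build a succinct representation of all inductive invariants with coefficients in $\varepsilon\mathbb Z\cap[-1,1]$. These meet every component of $\mathcal S$ that contains an invariant of margin $\varepsilon$.*

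*Proof.* Give each label the finite domain $(\varepsilon\mathbb Z\cap[-1,1])^r$. Each constraint concerns one label or two adjacent labels. Tabulate it exactly by applying Theorem 2 in the program variables.

The control flow graph has a tree decomposition of constant width, computable in linear time [18]. For each bag, list the assignments that satisfy the constraints inside it. In one upward and one downward pass, delete the rows that have no compatible row in a neighbouring bag. The grid invariants are the compatible choices of one row per bag, and every remaining row extends to one.

Finally, an invariant of margin $\varepsilon$ is joined to a nearest grid point by a segment inside $\mathcal S$. ∎

## 5 Lower Bounds

All templates in this section are strict.

### 5.1 Strong Invariant Synthesis

Fix $k\ge3$, $n,d,T\ge1$ and $q\ge2$. The variables are $z\in\mathbb R^{k-1}$ and $y$. We write $|u|$ for the sum of the coordinates of a vector $u$. A small rational $\varepsilon>0$ with $\varepsilon q^k\le1$ will be chosen in Lemma 12.

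**The States.** Let $Z_0\subseteq[0,d+1]^{k-1}$ be the grid of points $u$ with
$$u_j=a_j+\varepsilon q^{j-1}b_j,\qquad a_j\in\{0,\dots,d\},\quad b_j\in\{0,\dots,q-1\}.$$
Put $K=(2n+1)(d+1)$. For $1\le i\le n$ define the affine bijection
$$\phi_i(z)=K\big(z_1-i,\ \ z_2-i^2-(2i+1)(z_1-i),\ \ z_3,\dots,z_{k-1}\big).$$
If $z=\phi_{i'}^{-1}(u)$ with $u\in Z_0$ and $i'\ne i$, direct substitution gives
$$|\phi_i(z)|=K(i-i')^2+|u|+2(i'-i)u_1\ \ge\ d+1.\tag{2}$$

Let $Z=\bigcup_i\phi_i^{-1}(Z_0)$. A *cell* is a set $\{z\}\times[c,c+\varepsilon^2]$ with $z\in Z$ and $c\in\{0,\dots,d+1\}$. The pre-condition at every label is the union $X$ of all cells. It is defined by
$$\prod_{i=1}^n\ \sum_{j=1}^{k-1}\ \prod_{a=0}^{d}\prod_{b=0}^{q-1}\big(\phi_i(z)_j-a-\varepsilon q^{j-1}b\big)^2\le0,\qquad \prod_{c=0}^{d+1}(y-c)(y-c-\varepsilon^2)\le0,$$
and a redundant ball inequality that ensures compactness.

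**The Program.** Let $\delta=\varepsilon^2/(nd)$. The program is $S_1$, where $S_{T+1}$ is **skip** and $S_t$, for $t\le T$, is:

```
if ⋆ then
   y := d + 1;
   while 0 ≤ 1 do
      if ⋆ then y := y + δ else y := y − δ fi
   od
else S_{t+1} fi
```

It has $L=6T+2$ labels, and we may take $\Delta=2n(d+1)q$.

**Lemma 11** (Separation). *Fix a loop, a point $z\in Z$ and $c\in\{0,\dots,d+1\}$. The truth value at $(z,c)$ of the assertion at the loop head is a locally constant function on $\mathcal S$.*

*Proof.* Let $g_1,\dots,g_n$ be the polynomials at the head in some inductive invariant. The state $(z,d+1)$ reaches the head, so no $g_i(z,\cdot)$ is the zero polynomial. Together these polynomials have at most $nd$ roots.

Consider the $nd+1$ states $p_j=(z,c+j\delta)$ for $0\le j\le nd$. The loop moves between consecutive ones in both directions. So every inductive invariant contains all of them or none.

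If all are contained, then $g_i(p_0)>0$ for every $i$, and this persists for nearby coefficients. If none is contained, take a $p_j$ that is not a root of any $g_i$. Then $g_i(p_j)<0$ for some $i$. Nearby invariants also exclude $p_j$, and hence exclude $p_0$. ∎

**Lemma 12** (Many Invariants). *Let $r_0=\binom{k+d}{d}$. For a suitable $\varepsilon=2^{-\mathrm{poly}(k,n,d,q)}$, there are $q^{(k-1)(r_0-1)n}$ distinct unions of cells of the form $X\cap\{g_1>0,\dots,g_n>0\}$, where each $g_i$ has degree at most $d$ and no zero in $X$.*

*Proof.* Let $\mathcal A=\{a\in\mathbb N^k:1\le|a|\le d\}$, a set of size $r_0-1$. For $a\in\mathcal A$ and $v\in\mathbb R^k$ put
$$\Lambda_a(v)=\binom{d-|v|}{d-|a|}\prod_{j=1}^k\binom{v_j}{a_j}.$$
This polynomial has degree at most $d$. It equals $1$ at $a$ and $0$ at the other points of $\mathcal A$.

Let $\pi(t)=\prod_{j=1}^d(t-j)$. For $\theta\in\{0,\dots,q^{k-1}-1\}^{\mathcal A}$ define
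$$G_\theta(v)=\pi(|v|)-\varepsilon\sum_{a\in\mathcal A}\pi'(|a|)\,\big(\theta_a+\tfrac12\big)\,\Lambda_a(v).$$

Take $v=(u,y)$, where $u\in Z_0$ has digits $a_j,b_j$ and $y\in[c,c+\varepsilon^2]$. Put $a=(a_1,\dots,a_{k-1},c)$ and $\beta=\sum_jq^{j-1}b_j$. Then $|v|=|a|+\varepsilon\beta+O(\varepsilon^2)$, and Taylor expansion gives
$$G_\theta(v)=\begin{cases}\varepsilon\,\pi'(|a|)\big(\beta-\theta_a-\tfrac12\big)+O(\varepsilon^2)&\text{if }a\in\mathcal A,\\[2pt] \pi(|a|)+O(\varepsilon)&\text{otherwise.}\end{cases}\tag{3}$$
The number $\pi'(|a|)$ in the first line and the number $\pi(|a|)$ in the second are nonzero integers. Moreover, if $(z,y)\in X$ and $z$ belongs to a copy $i'\ne i$ of the grid, then (2) gives
$$G_\theta(\phi_i(z),y)\ge1-O(\varepsilon).\tag{4}$$

All these errors come from at most $2^{k+d}+1$ products of $d$ affine factors. The values and coefficients of the factors are at most $2^{\mathrm{poly}(k,n,d,q)}$, and hence so are the implied constants, uniformly in $\theta$. Choose $\varepsilon$ so that the main terms determine all signs.

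Now choose $\theta^1,\dots,\theta^n$ independently and set $g_i(z,y)=G_{\theta^i}(\phi_i(z),y)$. By (3) and (4), each $g_i$ has a constant nonzero sign on each cell. On the $i$-th copy of the grid, all the other polynomials are positive, so $g_i$ alone decides membership.

For fixed $a\in\mathcal A$, the number $\beta$ takes every value in $\{0,\dots,q^{k-1}-1\}$. The signs in (3) therefore determine $\theta^i_a$. Different choices give different unions of cells. ∎

**Theorem 13** (Optimality). *For all $k\ge3$, $n,d,T\ge1$ and $q\ge2$, there is a call-free program with compact pre-conditions, $k$ variables, $L=6T+2$, $\Delta=2n(d+1)q$ and $\tau=\mathrm{poly}(k,n,d,q)$, such that at least $q^{kN/16}$ components of $\mathcal S$ contain a robust invariant. For $q\ge2n(d+1)$, every representative set thus has at least $\Delta^{kN/32}$ elements.*

*Proof.* For each loop, choose an assertion from Lemma 12 and put it at all four labels of that loop. Put *true* at the other labels.

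The assertion holds at $(z,d+1)$, by (4) and the second line of (3). A valid step of the loop stays in its cell, because $\delta$ is smaller than the gaps between the intervals. So the result is inductive. It is robust because no $g_i$ vanishes on $X$.

By Lemma 11, different choices lie in different components. The number of choices is $q^{(k-1)(r_0-1)nT}$. Since $k-1\ge\frac23k$, $r_0-1\ge\frac34r_0$ and $T\ge L/8$, the exponent is at least $kN/16$. Finally, $q\ge2n(d+1)$ implies $\Delta\le q^2$. ∎

**Remark** (The Subexponential Bound). Fix $k,n,d,q$ and let $T$ grow. Only finitely many distinct implications occur in these invariants, so a single $\Upsilon$ certifies them all. The quadratic system of [6] then has $O(L)$ equations and $2^{\Omega(L)}$ connected components. Bookkeeping variables do not affect this, since the pre-condition can fix them as functions of $z$. The word "subexponential" in [6] is inherited from [12], whose bound is exponential in a polynomial of the number of unknowns.

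### 5.2 Weak Invariant Synthesis

Fix $n,d\ge1$. We reduce from sentences
$$\exists v\in[0,1]^m\ \ \forall w\in[-1,1]^{m'}\ \ \varphi(v,w),\tag{5}$$
where $\varphi$ is built from atoms $p\le0$ with $\wedge$ and $\vee$. D'Costa et al. [8] show that deciding them is as hard as the unbounded non-strict case. That case is $\exists\forall\mathbb R$-complete by Schaefer and Štefankovič [17].

**Creating a Gap.** Write $\neg\varphi$ as a positive combination of atoms $p>0$. Let $\psi$ result from replacing each of them by $p\ge\rho$. We can choose $\rho=2^{-2^{\mathrm{poly}}}$ so that the following hold, with all variables in their boxes.

- If (5) is false, then for every $b$ there is a $w$ with $\psi(b,w)$. By compactness this holds for all small $\rho$, so Lemma 4 applies.
- If $v$ witnesses (5) and $\psi(b,w)$ holds, then $\|v-b\|^2>\rho^3$. Indeed, some atom has $p(b,w)\ge\rho$ and $p(v,w)\le0$, and $p$ has Lipschitz constant at most $2^{\mathrm{poly}}$ on the box.

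**The Program.** The variables are $x,x'\in\mathbb R^{2m}$, $y,y'\in\mathbb R$, $w\in\mathbb R^{m'}$ and $t\in\mathbb R^{nd-1}$. Write $u=(x',y',w)$, and let $e_i$ be the unit vectors. For a real $\xi$ define:

- $F_0(\xi)$ by $x=0$, $y=\xi$, $\|t\|_\infty\le\frac12$ and $\|u\|_\infty\le1$;
- $F_h(\xi)$, for $1\le h<nd$, by $t_h=1+\xi$, $|t_j|\le\frac12$ for $j\ne h$, $\|x\|_\infty\le1$, $\|u\|_\infty\le1$ and $-2m-2\le y\le-2m-1$;
- the point $o_i(\xi)$, for $1\le i\le2m$, by $x=e_i$, $y=\xi$, $t=0$ and $u=0$.

Let $B$ be the set of states with $t=0$, $x'=0$, $y'=0$ and
$$x=(-2b,1,\dots,1),\qquad y=\rho^3-\|b\|^2,$$
where $b\in[0,1]^m$, $w\in[-1,1]^{m'}$ and $\psi(b,w)$ holds. For $0\le\varepsilon\le\frac12$, put
$$A=\bigcup_{h\ge0}F_h(-\varepsilon)\ \cup\ \{o_i(-\varepsilon)\}_i\ \cup\ B,\qquad E=\bigcup_{h\ge0}F_h(\varepsilon)\ \cup\ \{o_i(1+\varepsilon)\}_i.$$
Let $R$ be the set of states with $t=0$, $w=0$, $0\le y'\le1$, $y=y'^2+\varepsilon$, and $(x,x')=(e_{m+j},e_j)$ for some $j\le m$. These three sets are compact and have quantifier-free descriptions of polynomial size. Also $E\cap R=\emptyset$. The program is:

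```
if A then
   while R do x := x'; y := y' od;
   if E then target: skip else skip fi
else skip fi
```

The assignment to $x$ is done one coordinate at a time. Every pre-condition is a ball that contains all states with coordinates at most $2m+2$ in absolute value.

Let $\alpha$ be the effect of the loop body. In any solution of the safety problem, the assertion $I=\{g_1>0,\dots,g_n>0\}$ at the loop head satisfies
$$A\subseteq I,\qquad E\cap I=\emptyset,\qquad\alpha(I\cap R)\subseteq I.\tag{6}$$

**Lemma 14.** *If (5) is true and $\varepsilon>0$, then the safety problem has a robust solution.*

*Proof.* Let $v$ be a witness. Put $a=(v_1,\dots,v_m,v_1^2,\dots,v_m^2)$ and $\lambda=a\cdot x-y$. Split the $nd$ affine functions $\lambda,1-t_1,\dots,1-t_{nd-1}$ into $n$ groups of $d$, and let $g_i$ be the product of the $i$-th group.

All the factors are positive on $A$. On $B$ this is because $\lambda=\|v-b\|^2-\rho^3$. At each point of $E$, exactly one factor is negative and the others are positive. At a point of $R$ where all $g_i\ge0$, we have $v_j^2\ge y'^2+\varepsilon$. Hence $v_j>y'$, and all $g_i\circ\alpha$ are positive there.

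Use the $g_i$ at the loop head. At the $j$-th label of the body use $g_i\circ\alpha_j-\kappa_j$, where $\alpha_j$ is the effect of the remaining assignments and $\kappa_1>\kappa_2>\dots>0$. Use $g_i+\kappa_1$ at the test for $E$, *false* at the target, and *true* elsewhere. Since $R$ and $E$ are compact, this is a robust invariant when $\kappa_1$ is small enough. ∎

**Lemma 15.** *If (5) is false, then for all sufficiently small $\varepsilon>0$ no $n$ polynomials of degree at most $d$ satisfy (6).*

*Proof.* Suppose there are solutions along a sequence $\varepsilon\to0$. Their polynomials are nonzero, because $A\ne\emptyset$. Normalize their coefficient vectors and pass to a convergent subsequence. The limits $g_1,\dots,g_n$ are nonzero. For the sets with $\varepsilon=0$, they satisfy:

1. all $g_i\ge0$ on $A$;
2. some $g_i\le0$ at each point of $E$;
3. if all $g_i>0$ at a point of $R$, then all $g_i\ge0$ at its image under $\alpha$.

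By 1 and 2, the product $G=\prod_ig_i$ vanishes on every $F_h(0)$. For $h\ge1$, this set has nonempty interior in the hyperplane $t_h=1$, so $1-t_h$ divides $G$. As $\deg G\le nd$, we get
$$G=\lambda\prod_{h=1}^{nd-1}(1-t_h)$$
with $\lambda$ affine and nonzero. Since $\lambda$ vanishes on $F_0(0)$, it has the form $a\cdot x-cy$.

By unique factorization, one of the $g_i$, say $g_n$, contains the factor $\lambda$. The others are constant multiples of products of factors $1-t_h$. These constants are positive by 1, applied at the origin. After rescaling $\lambda$, we may thus assume that on $t=0$ we have $g_n=\lambda$, while the other $g_i$ are positive constants.

The points $o_i(0)$ and $o_i(1)$ give $0\le a_i\le c$. Since $\lambda\ne0$, it follows that $c>0$. Write $a/c=(v,v')$ with $v,v'\in[0,1]^m$.

If $v'_j>v_j^2$, choose $y'$ with $v_j<y'<\sqrt{v'_j}$. At the corresponding point of $R$ we have $\lambda>0$, and at its image $\lambda<0$. This contradicts 3. Hence $v'_j\le v_j^2$ for every $j$.

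Since (5) is false, $B$ contains a state with $b=v$. At that state,
$$\lambda/c=\sum_jv'_j-\|v\|^2-\rho^3<0,$$
which contradicts 1. ∎

**Theorem 16** (Many Variables). *For all fixed $n,d\ge1$, the safety problem and the decision form of weak synthesis are $\exists\forall\mathbb R$-complete. Hardness holds for call-free programs with one loop and compact pre-conditions, even under the promise that there is either a robust solution or no solution.*

*Proof.* The constraints form an $\exists\forall$-sentence of polynomial size, which gives membership.

For hardness, note that $\rho$ is defined by a polynomially long chain $c_0=\frac12$, $c_{j+1}=c_j^2$. The unsolvability of (6) is therefore a two-block formula in $\varepsilon$ of polynomial length. By Lemma 4, the conclusion of Lemma 15 holds for an $\varepsilon$ defined by another such chain.

Add the members of both chains as program variables. Fix their values in every pre-condition, and enlarge the ball accordingly. Substituting these values into an invariant does not raise its degree, so Lemmas 14 and 15 still apply. The resulting program is constructed in polynomial time. ∎

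Feasibility of quadratic systems is in $\exists\mathbb R$. Unless $\exists\mathbb R=\exists\forall\mathbb R$, no sound polynomial-time reduction to QCLP can therefore be complete, even for robust invariants over compact domains.

**Theorem 17** (Few Variables; proof in the Appendix). *Let $n=d=1$.*

*(a) For $k=6$, the safety problem for programs with calls is $\exists\mathbb R$-complete.*

*(b) For $k=3$, constant $\Delta$, compact pre-conditions and no calls, it is NP-hard. Under ETH it cannot be solved in time $2^{o(L)}\tau^{O(1)}$. Both claims hold under the promise of Theorem 16.*

## 6 Conclusion

Polynomial invariant generation can be made complete without any compactness assumption, and the cost of computing a representative set is $\Delta^{\Theta(kN)}$. The complete algorithms use general real algebraic routines, and we make no claim about their practical speed.

Two questions remain open. For weak synthesis, our time lower bound is conditional, and we have shown it to be tight only in $L$. For call-free programs with $k,n,d$ all fixed, we place the safety problem between NP-hardness and $\exists\mathbb R$ but do not determine its exact class.

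## References

1. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM*, 2022.
2. P. Baldi, R. Vershynin. Polynomial threshold functions, hyperplane arrangements, and random tensors. *SIAM J. Math. Data Sci.*, 2019.
3. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
4. D. Bienstock, G. Muñoz. LP formulations for polynomial optimization problems. *SIAM J. Optim.*, 2018.
5. L. Blum, M. Shub, S. Smale. On a theory of computation and complexity over the real numbers. *Bull. AMS*, 1989.
6. K. Chatterjee, H. Fu, A. K. Goharshady, E. K. Goharshady. Polynomial invariant generation for non-deterministic recursive programs. PLDI 2020. arXiv:1902.04373.
7. M. Colón, S. Sankaranarayanan, H. Sipma. Linear invariant generation using non-linear constraint solving. CAV 2003.
8. J. D'Costa, E. Lefaucheux, E. Neumann, J. Ouaknine, J. Worrell. On the complexity of the escape problem for linear dynamical systems over compact semialgebraic sets. arXiv:2107.02060.
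9. Y. Feldman, N. Immerman, M. Sagiv, S. Shoham. Complexity and information in invariant inference. POPL 2020.
10. T. Gawlitza, D. Monniaux. Invariant generation through strategy iteration in succinctly represented control flow graphs. arXiv:1209.0643.
11. A. K. Goharshady, S. Hitarth, F. Mohammadi, H. J. Motwani. Algebro-geometric algorithms for template-based synthesis of polynomial programs. OOPSLA 2023.
12. D. Grigor'ev, N. Vorobjov. Solving systems of polynomial inequalities in subexponential time. *J. Symbolic Comput.*, 1988.
13. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
14. D. Kapur. Automatically generating loop invariants using quantifier elimination. ACA 2004.
15. D. Monniaux. The existence of polyhedral invariants is undecidable for linear systems. arXiv:2609.31146.
16. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Comput.*, 1992.
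17. M. Schaefer, D. Štefankovič. Beyond the existential theory of the reals. arXiv:2210.00571.
18. M. Thorup. All structured programs have small tree width and good register allocation. *Inf. Comput.*, 1998.
19. H. Wu, Q. Wang, B. Xue, N. Zhan, L. Zhi, Z.-H. Yang. Synthesizing invariants for polynomial programs by semidefinite programming. arXiv:2310.11133.

## Appendix: Proof of Theorem 17

### A.1 Programs with Calls

Membership follows from Theorem 9(b). For hardness, we use that it is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $a_i=1$, $a_ia_j=1$ and $a_i+a_j=a_l$ has a solution with all unknowns in $[\frac12,2]$ [1].

For each unknown define a function

```
f_i(x) { if x ≥ 0 then return x/2 else return 2x fi }
```

The main function has a parameter $x$. It non-deterministically selects an equation, runs the corresponding code, and enters a target if the test holds.

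| Equation | Code | Test |
|---|---|---|
| $a_i=1$ | $y_1:=f_i(x)$ | $y_1-x\ge3$ |
| $a_ia_j=1$ | $y_1:=f_i(x);\ y_2:=f_j(y_1)$ | $y_2-x\ge3$ |
| $a_i+a_j=a_l$ | $y_1:=f_i(x);\ y_2:=f_j(x);\ x:=-x;\ y_3:=f_l(x)$ | $y_1+y_2+y_3\ge3$ |

Including bookkeeping, each function has at most six variables. The only pre-conditions are the initializations at the entries.

**From solutions to invariants.** Let $\bar x$ be the initial value of the parameter and $\mathit{ret}$ the return value. Give $f_i$ the post-condition $\mathit{ret}<a_i\bar x+1$. At its two return labels use $x/2<a_i\bar x+1$ and $2x<a_i\bar x+1$. These follow from the guards, as $a_i\in[\frac12,2]$.

In the main function, use $y_1<a_ix+1$ after the first call. In the second row, continue with $y_2<x+3$. In the third row, continue with
$$y_1+y_2<a_lx+2,\qquad y_1+y_2<-a_lx+2,\qquad y_1+y_2+y_3<3.$$
Use *false* at the targets and *true* elsewhere. All constraints hold.

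**From invariants to solutions.** Let $\mu\bar x+c-\nu\,\mathit{ret}>0$ be the post-condition of $f_i$. It holds on the graph of $f_i$. Taking $\bar x=0$ and $\bar x\to\pm\infty$ gives $c>0$ and $\nu/2\le\mu\le2\nu$, so $\nu\ge0$. Put $a_i=\mu/\nu$ if $\nu>0$, and $a_i=1$ otherwise. Then $a_i\in[\frac12,2]$, and the post-condition permits the return value $a_i\bar x$ for every $\bar x$.

With these return values, the tested expression equals the initial value of $x$ times $a_i-1$, $a_ia_j-1$ or $a_i+a_j-a_l$, respectively. It must be below $3$ for all real $x$, so this factor is zero. ∎

### A.2 Programs without Calls

Partition asks whether given positive integers $w_1,\dots,w_T$ admit signs $\sigma_t$ with $\sum_t\sigma_tw_t=0$. It is NP-hard. By the sparsification lemma [13] and the textbook reduction from 3-SAT, ETH excludes time $2^{o(T)}$ for numbers of $O(T)$ bits.

Put $\kappa=1/(2T+2)$. States are triples $(x_1,x_2,y)$, and every pre-condition is the ball of radius $3+\sum_tw_t$. Define
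$$A=\{(0,0,-\kappa),(\pm1,0,-\kappa)\},\qquad E_{T+1}=\{(0,0,\kappa),(\pm1,0,\kappa)\},$$
$$E_t=\{(0,0,\kappa),(0,\pm1,w_t+\kappa)\}\quad(t\le T).$$
The program is "if $A$ then $S_1$ else skip". The block $S_{T+1}$ enters a target if $E_{T+1}$ holds. For $t\le T$, the block $S_t$ is:

```
while (x1, x2, y) = (0, 1, −w_t + κ) do y := w_t − κ od;
if E_t then target: skip
else if x1 = x2 then x2 := 0; S_{t+1} else skip fi fi
```

Thus $L=O(T)$ and $\Delta=O(1)$. Let $g_t>0$ be the assertion at the first label of $S_t$. Given signs, write $\Sigma_t=\sum_{i<t}\sigma_iw_i$.

**From partitions to robust invariants.** Put $\gamma=\kappa/(8T+8)$ and $w_{T+1}=0$, and let
$$g_t=\Sigma_tx_1+\sigma_tw_tx_2+4t\gamma-y.$$
For $t\le T$, use $g_t(x_1,x_2,w_t-\kappa)-\gamma$ in the loop body. Use $g_t+\gamma$ and $g_t+2\gamma$ at the two tests, and $g_{t+1}(x_1,0,y)-\gamma$ at the assignment to $x_2$. Put *false* at the targets and *true* elsewhere.

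The polynomial $g_1$ is positive on $A$. Each $g_t+\gamma$ is negative on $E_t$, where for $t=T+1$ we use $\Sigma_{T+1}=0$. At the state that enters the loop, $g_t<0$ if $\sigma_t=-1$, and the assertion of the body holds if $\sigma_t=1$. When $x_1=x_2$, the polynomial at the assignment to $x_2$ equals $g_t+3\gamma$. So the remaining constraints hold with slack $\gamma$, and the invariant is robust.

**From invariants to partitions.** The state $(0,0,-\kappa)$ reaches every block, and every $g_t>0$ must exclude $E_t$, which contains $(0,0,\kappa)$. After scaling, we therefore have
$$g_t=\mu_tx_1+\nu_tx_2+c_t-y,\qquad|c_t|\le\kappa.$$
For $t\le T$, excluding the rest of $E_t$ gives $|\nu_t|\le w_t+2\kappa$. The loop forces $\nu_t\le-w_t+2\kappa$ or $\nu_t\ge w_t-2\kappa$. Hence $|\nu_t-\sigma_tw_t|\le2\kappa$ for some sign $\sigma_t$.

We claim that, for $\zeta=\pm1$,
$$g_t\big(\zeta,\,0,\ \zeta\Sigma_t-(2t-1)\kappa\big)>0.$$
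For $t=1$, this state lies in $A$. If the claim holds for $t$, the bound on $\nu_t$ gives
$$g_t\big(\zeta,\,\zeta,\ \zeta\Sigma_{t+1}-(2t+1)\kappa\big)>0.$$
This state skips the loop and passes to $S_{t+1}$ with $x_2=0$, which proves the claim for $t+1$.

Finally, $g_{T+1}(\zeta,0,\kappa)\le0$ for both values of $\zeta$. Together with the claim, this gives $|\Sigma_{T+1}|<(2T+2)\kappa=1$. As $\Sigma_{T+1}$ is an integer, it is zero. ∎
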